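\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\title{Asymptotic Existence of Balanced Weighing Matrices\\ with Menon Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analogue of Seberry's asymptotic existence theorem for Hadamard matrices is proved for balanced weighing matrices. For every positive integer $m$ and all sufficiently large $t$, there is a balanced weighing matrix
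$$BW(4u^2,\ 2u^2+u,\ u^2+u),\qquad u=2^tm.$$
For the complementary parameters, an explicit skew-symmetric
$$BW(4u^2,\ 2u^2-u,\ u^2-u)$$
is given whenever $u$ is a power of $4$. Apart from Hadamard and conference matrices, these appear to be the first infinite families of balanced weighing matrices whose weights are not prime powers. The associated five-class association schemes are recorded.
\end{abstract}

\section{Introduction}

A square matrix $W$ of order $v$ with entries $0,\pm1$ is a \emph{weighing matrix} of weight $k$ if $WW^\top=kI$. Write $|W|$ for the matrix of absolute values of its entries. If $|W|$ is the incidence matrix of a symmetric $(v,k,\lambda)$ design, then $W$ is called \emph{balanced} and is denoted $BW(v,k,\lambda)$. Hadamard matrices ($k=v$) and conference matrices ($k=v-1$) are the cases in which the design is trivial.

For a nontrivial design, an orthogonal choice of signs is seldom known; see \cite{GM,JK,IS}. The main family has the \emph{classical parameters}
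$$\left(\frac{q^{j+1}-1}{q-1},\ q^j,\ q^j-q^{j-1}\right),$$
where $q$ is a prime power. Kharaghani, Pender and Suda \cite{KPS} obtained this family, for odd $q$, by a recursion based on orthogonal arrays. In \cite{KPS2} they used a $BW(19,9,4)$ to construct a non-classical family,
$$BW\left(1+\frac{18(9^{j+1}-1)}{8},\ 9^{j+1},\ 4\cdot 9^j\right).$$
We know of no other infinite family in the literature with a nontrivial design. In both families the weight is a prime power, a restriction that comes from the finite fields and orthogonal arrays behind the constructions.

For Hadamard matrices there is no such restriction: Seberry \cite{Seb76} showed that every positive integer, multiplied by a sufficiently large power of $2$, is the order of a Hadamard matrix. The main result of this paper, Corollary~\ref{main}, is a statement of the same kind for balanced weighing matrices. For every positive integer $m$, there is a
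$$BW(4u^2,\ 2u^2+u,\ u^2+u)$$
with $u=2^tm$ as soon as $t$ is large enough. The weight $u(2u+1)$ can therefore be made divisible by any given integer.

The method needs no balanced seed. The design and its signs are built together, block by block, from the characters of $\F_2^n$. In the basis of characters, both the orthogonality of $W$ and the design property of $|W|$ reduce to the anticommutation of monomial matrices in families of bounded size. These conditions are linear equations over $\F_2$, and they are solvable once the blocks have been placed in general position.

Less is obtained for the complementary weight $2u^2-u$. Theorem~\ref{minus} settles the case in which $u$ is a power of $4$, by a different and explicit construction.

General references for weighing matrices and symmetric designs are \cite{Seb,IS}.

\section{Preliminaries}

\subsection{Menon designs}

A symmetric design with parameters $(4u^2,2u^2\pm u,u^2\pm u)$ is a \emph{Menon design}. The all-ones matrix is denoted by $J$. The following fact is standard, see \cite{IS}.

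\begin{prop}\label{menon}
If $H$ is a Hadamard matrix of order $4u^2$ with constant row sum $\pm2u$, then $\frac12(J+H)$ is the incidence matrix of a symmetric $(4u^2,2u^2\pm u,u^2\pm u)$ design.
\end{prop}

Thus a weighing matrix $W$ is balanced whenever $2|W|-J$ is a Hadamard matrix with constant row sum. Seberry's theorem \cite{Seb76} will be used in the following form.

\begin{prop}\label{seberry}
For every positive integer $m$ there is a Hadamard matrix of order $2^sm$ for all sufficiently large $s$.
\end{prop}

\subsection{Character matrices}

Let $V$ be a vector space of size $N=2^n$ over $\F_2$, with a nondegenerate symmetric bilinear form $a\cdot z$. For $a\in V$, let
$$C_a=\big[(-1)^{a\cdot(z+z')}\big]_{z,z'\in V}.$$
These symmetric matrices satisfy $C_0=J$, $C_a^2=NC_a$, $C_aC_b=0$ for $a\ne b$, and $\sum_aC_a=NI$. For $a\neq0$ the row sums of $C_a$ are zero. They are the rank one matrices of \cite{Khar} for the Sylvester Hadamard matrix.

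\begin{lemma}\label{diag}
Let $X=\sum_{a\in V}X_a\otimes C_a$. If $X_aX_a^\top=cI$ for every $a\in V$, then $XX^\top=cN^2I$.
\end{lemma}
\begin{proof}
We have $XX^\top=N\sum_aX_aX_a^\top\otimes C_a=cN\,I\otimes\sum_aC_a$.
\end{proof}

The entrywise product of $C_a$ and $C_b$ is $C_{a+b}$. Hence, for $s,s'\in\{1,-1\}$, the matrix $B=\frac12(sC_a+s'C_b)$ has entries $0,\pm1$, and
\begin{equation}\label{half}
2|B|-J=ss'\,C_{a+b}.
\end{equation}

Except in Section~\ref{secminus}, we take $V=\F_2^n$ with the usual dot product and put $V_\tau=\{a\in V\mid a_1=\tau\}$ for $\tau\in\{0,1\}$. For odd $n$, let $G_\tau$ be the $(\pm1)$-matrix $[g_\tau(z+z')]_{z,z'\in V}$, where
$$g_\tau(z)=(-1)^{\tau z_1+z_2z_3+z_4z_5+\cdots+z_{n-1}z_n}.$$
The sum $\sum_zg_\tau(z)(-1)^{a\cdot z}$ factors over $z_1$ and the pairs $(z_2,z_3),\ldots,(z_{n-1},z_n)$. It vanishes for $a\notin V_\tau$, and it equals $\varepsilon_a\sqrt{2N}$ for $a\in V_\tau$, where $\varepsilon_a=(-1)^{a_2a_3+\cdots+a_{n-1}a_n}$. By Fourier inversion,
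\begin{equation}\label{bent}
G_\tau=\sqrt{2/N}\sum_{a\in V_\tau}\varepsilon_aC_a.
\end{equation}

\subsection{Partitions and random bijections}

Two general results are needed to place the blocks. The first is the theorem of Hajnal and Szemer\'edi \cite{HS}.

\begin{prop}\label{hs}
The vertices of a graph of order $cs$ and maximum degree less than $c$ can be partitioned into $c$ independent sets of size $s$.
\end{prop}

The second is the local lemma for random bijections, due to Erd\H{o}s and Spencer \cite{ES} and Lu and Sz\'ekely \cite{LS}. Let $\pi$ be a uniformly random bijection between two disjoint finite sets $X$ and $X'$. A \emph{canonical event of size $r$} is an event
$$\pi(x_1)=x_1',\ \ldots,\ \pi(x_r)=x_r',$$
with the $x_i$ distinct and the $x_i'$ distinct. It is said to \emph{involve} these $2r$ elements.

\begin{prop}\label{lll}
Consider a collection of canonical events of size at most $L$. Suppose that, for each element of $X\cup X'$, the probabilities of the events involving it have sum at most $1/(8L)$. Then, with positive probability, none of the events occurs.
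\end{prop}

Indeed, by \cite{LS}, joining two events when they involve a common element gives a negative dependency graph. The neighbours of an event have total probability at most $1/4$, so the lopsided local lemma applies with each event given twice its probability as weight.

\section{Monomial matrices and a graph}

The first ingredient is a variant of the anticommuting monomial matrices that underlie the theory of orthogonal designs \cite{Seb}. The variant allows orders that are not powers of $2$.

\begin{definition}
Let $Y$ be a finite set, $\theta$ a permutation of $Y$, and $\gamma,\varphi,f\in V$. Let $M(\gamma,\theta,\varphi,f)$ be the signed permutation matrix indexed by $V\times Y$ whose row $(x,y)$ has the entry $(-1)^{f\cdot x}$ in column
$$\big(x+\gamma,\ \theta^{s}(y)\big),\qquad\text{where } s=(-1)^{\varphi\cdot x}.$$
\end{definition}

\begin{lemma}\label{anti}
Let $M=M(\gamma,\theta,\varphi,f)$ and $M'=M(\gamma',\theta',\varphi',f')$, and assume that
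\begin{enumerate}
\item $\theta\theta'=\theta'\theta$;
\item $\varphi\cdot(\gamma+\gamma')=1$ if $\theta\ne\id$, and $\varphi'\cdot(\gamma+\gamma')=1$ if $\theta'\ne\id$;
\item $(f+f')\cdot(\gamma+\gamma')=1$.
\end{enumerate}
Then $MM'^\top+M'M^\top=0$.
\end{lemma}
\begin{proof}
Fix $(x,y)$, and put $x'=x+\gamma+\gamma'$, $s=(-1)^{\varphi\cdot x}$ and $s'=(-1)^{\varphi'\cdot x}$. By condition 2, in the rows with first coordinate $x'$ the matrices $M$ and $M'$ use the permutations $\theta^{-s}$ and $\theta'^{-s'}$. The nonzero entry in row $(x,y)$ of $MM'^\top$ is therefore $(-1)^{f\cdot x+f'\cdot x'}$, in column $(x',\theta'^{s'}\theta^s(y))$. That of $M'M^\top$ is $(-1)^{f'\cdot x+f\cdot x'}$, in column $(x',\theta^s\theta'^{s'}(y))$. The columns coincide by condition 1, and the entries are opposite by condition 3.
\end{proof}

The second ingredient is a graph on $V$ that decides which two characters are used in each block of the form \eqref{half}. The \emph{sum} of an edge $\{a,b\}$ is $a+b$.

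\begin{lemma}\label{graph}
Let $w$ be a positive even integer, let $\tau_1,\ldots,\tau_{w/2}\in\{0,1\}$, and let $n\ge3w^2+3$. There are a simple graph $\Gamma$ on $V$ and distinct vertices $o_p\in V_{\tau_p}$ $(1\le p\le w/2)$ such that
\begin{enumerate}
\item each nonzero element of $V$ is the sum of exactly $w$ edges;
\item each $o_p$ has degree $2w-4$, and all other vertices have degree $2w$;
\item each of $V_0$ and $V_1$ contains at least $wN/4-w$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of tuples $(p,p',i,i',\epsilon)$ with $1\le p<p'\le w/2$ and $i,i',\epsilon\in\{0,1\}$. Since $|\Sigma|\le w^2$, we may identify $V$ additively with a product of fields
$$K_0\times\prod_{\sigma\in\Sigma}K_\sigma,\qquad |K_\sigma|=8,\quad |K_0|\ge8,$$
in such a way that $a_1$ depends only on the component of $a$ in $K_0$. In each field choose $\xi_0,\xi_1$ such that $1,\xi_0,\xi_1$ are linearly independent over $\F_2$.

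For $1\le p\le w/2$ and $i\in\{0,1\}$, let $\kappa_{p,i}\in V$ have the component $\xi_i$ in every field, with the following exception. In $K_\sigma$, where $\sigma=(p,p',i,i',\epsilon)$, the component of $\kappa_{p',i'}$ is $\xi_i+\epsilon$ and that of $\kappa_{p',1-i'}$ is $\xi_{1-i}$. Then all elements
$$\kappa_{p,i}+\epsilon\qquad\text{and}\qquad\kappa_{p,0}+\kappa_{p,1}+\epsilon\qquad(\epsilon\in\{0,1\})$$
are units of the ring $V$. Let the component of $o_p$ in $K_\sigma$ be $1$ if $\sigma$ begins with $p$, and $0$ otherwise. Choose its component in $K_0$ so that $o_p\in V_{\tau_p}$. The $o_p$ are distinct. The edges of $\Gamma$ are
$$\{\,o_p+\kappa_{p,i}\alpha,\ \ o_p+(\kappa_{p,i}+1)\alpha\,\}\qquad(1\le p\le w/2,\ i\in\{0,1\},\ \alpha\ne0).$$

The displayed edge has sum $\alpha$. If two different pairs $(p,i)$ and $(p',i')$ gave the same edge, then
$$o_p+o_{p'}=(\kappa_{p,i}+\kappa_{p',i'}+\epsilon)\alpha$$
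for some $\epsilon\in\{0,1\}$ and $\alpha\neq0$. For $p=p'$ this is impossible, because the coefficient of $\alpha$ is a unit. For $p<p'$, the two sides have components $1$ and $0$ in the field indexed by $(p,p',i,i',\epsilon)$. Hence $\Gamma$ is simple and has property 1.

The edges belonging to one pair $(p,i)$ cover every vertex other than $o_p$ twice and miss $o_p$. This gives property 2. Finally, the degrees in $V_\tau$ add up to at least $wN-2w$, and exactly $wN/2$ edges join $V_0$ to $V_1$. Property 3 follows.
\end{proof}

\section{Balanced weighing matrices of weight $2u^2+u$}

\begin{theorem}\label{plus}
Let $h\ge4$ be the order of a Hadamard matrix. For every sufficiently large odd $n$ there is a
$$BW(4u^2,\ 2u^2+u,\ u^2+u),\qquad u=2^{n-1}h.$$
\end{theorem}

\begin{proof}
Throughout, \emph{bounded} means bounded in terms of $h$ alone. Put $w=h^2$ and $Y=\Z_h\times\Z_h$. The required matrix will consist of $N\times N$ blocks, with block rows and block columns indexed by $V\times Y$. Its order is $wN^2=4u^2$.

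Let $r_0,\ldots,r_{h-1}$ be the rows of a Hadamard matrix with columns indexed by $\Z_h$, where $r_0$ is the all-ones row. Choose linearly independent vectors $\delta_0,\ldots,\delta_{h-1}\in V$, let $A$ be their span, and put
$$T_0=\{\delta_i\mid 0\le i<h/4\},\qquad T_1=\{\delta_i\mid h/4\le i<h/2\}.$$
No vector is both a sum of an odd number of elements of $T_0$ and a sum of an odd number of elements of $T_1$. For each $\gamma\in A$ we can therefore choose $\tau(\gamma)\in\{0,1\}$ so that
\begin{equation}\label{tau}
\text{the vectors }\gamma+\delta\ \ (\delta\in T_{\tau(\gamma)})\text{ are linearly independent.}
\end{equation}
In particular, $\gamma\notin T_{\tau(\gamma)}$.

\medskip
\noindent\emph{Step 1: a partition of the block positions.}
For each $i$ choose an $h$-cycle $c_i$ on $\Z_h$. For $i\ge1$ we require that $r_i(c_i(y))=-r_i(y)$ for all $y$, which is possible because $r_i$ has $h/2$ entries of each sign. If $\gamma\in V$ is none of the $\delta_i$, let $\Theta_\gamma$ be the set of all translations of $Y$. Let $\Theta_{\delta_i}$ consist of the translations by the elements $(y_1,y_2)$ with $y_2\ne0$, together with the permutations $c_i^l\times\id$, $0\le l<h$.

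A \emph{term} is a pair $(\gamma,\theta)$ with $\theta\in\Theta_\gamma$, and $\gamma$ is its \emph{shift}. Each $\Theta_\gamma$ is closed under inversion, and for any $y,y'\in Y$ exactly one of its members maps $y$ to $y'$. Consequently, for every choice of vectors $\varphi_\gamma\in V$ $(\gamma\in V)$,
\begin{equation}\label{part}
\sum_{(\gamma,\theta)}M(\gamma,\theta,\varphi_\gamma,0)=J,
\end{equation}
where the sum is over all terms. The terms are of four kinds.
\begin{itemize}
\item The terms $(\delta_i,c_i^l\times\id)$ with $i\ge1$ and $l$ odd are \emph{empty}. There are $h(h-1)/2$ of them.
\item The $h/2$ terms $(\delta,\id)$ with $\delta\in T_0\cup T_1$ are \emph{quadratic}.
\item The remaining $w/2$ terms of the form $(\delta_i,c_i^l\times\id)$ are \emph{linear}.
\item The other $w(N-1)$ terms are \emph{half} terms. Their permutations are translations.
\end{itemize}

Let $R$ be the sum of the matrices $M(\gamma,\theta,\varphi_\gamma,0)$ over the quadratic and linear terms, minus their sum over the empty terms. Whatever the $\varphi_\gamma$ are, the choice of the $c_i$ gives
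$$R=\sum_{i=0}^{h-1}P_i\otimes r_i^\top r_i\otimes I_h,$$
where $P_i$ is the permutation matrix of $x\mapsto x+\delta_i$. Since $r_ir_j^\top=0$ for $i\ne j$, $r_ir_i^\top=h$, and $\sum_ir_i^\top r_i=hI$,
\begin{equation}\label{R}
RR^\top=wI,\qquad RJ=hJ.
\end{equation}

\medskip
\noindent\emph{Step 2: matching the half terms with edges.}
Number the linear terms by $p=1,\ldots,w/2$, and let $\gamma_p$ be the shift of the $p$th one. Let $\Gamma$ be the graph of Lemma~\ref{graph} with $\tau_p=\tau(\gamma_p)$. It has $w(N-1)$ edges. The vertices $o_p$ are called \emph{exceptional}.

Two distinct edges are \emph{neighbours} if they have a common end or the same sum. They are \emph{close} if they are neighbours, or have a common neighbour, or each has an exceptional end. An edge is close to a bounded number of others.

We partition the edges into sets $E_\gamma$ $(\gamma\in V)$, where $|E_\gamma|$ is the number of half terms with shift $\gamma$. Given such a partition, let $\Lambda(\gamma)$ be the set of those $\gamma'$ for which $E_{\gamma'}$ contains either a neighbour of an edge of $E_\gamma$, or an edge at a vertex $o_p$ with $\gamma_p=\gamma$. The partition is to have the following properties.
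\begin{enumerate}
\item[(a)] No two edges of the same $E_\gamma$ are close.
\item[(b)] For $\gamma\in A$, the edges of $E_\gamma$ lie in $V_{\tau(\gamma)}$ and have no exceptional end. No two edges of $\bigcup_{\gamma\in A}E_\gamma$ are close.
\item[(c)] For every $\gamma\in V$, the elements of $(\Lambda(\gamma)\cup\{\gamma\})\setminus A$ are linearly independent modulo $A$.
\end{enumerate}

The sets $E_\gamma$ with $\gamma\in A$ need $w(2^h-1)$ edges in all. This number is bounded, so for large $n$ property 3 of Lemma~\ref{graph} allows these edges to be chosen one at a time subject to (b). There remain $w(N-2^h)$ edges. By Proposition~\ref{hs} they can be divided into $N-2^h$ \emph{packets} of size $w$, none of which contains two close edges. Label the packets by the elements of $V\setminus A$ through a uniformly random bijection, and let $E_\gamma$ be the packet with label $\gamma$. Then (a) and (b) hold.

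For each of the $N$ parts of the partition, (c) concerns the labels of a certain set of packets, which we call a \emph{test set}. The test sets do not depend on the labelling. There is a bounded number $L$ such that each test set has at most $L$ members and each packet lies in at most $L$ test sets. Condition (c) fails only if some subset of a test set, of size $r\ge2$, receives labels whose sum lies in $A$. Each such labelling of such a subset is a canonical event, of probability at most $(2/N)^r$ when $n$ is large.

A given packet lies in at most $L2^L$ of these subsets, and a subset of size $r$ has at most $2^hN^{r-1}$ bad labellings. There are at most $N2^L$ subsets in all, and a subset of size $r$ has at most $r2^hN^{r-2}$ bad labellings that use a given label. Hence the events involving a given packet, or a given label, have total probability at most $L2^{2L+h}/N$. For large $n$, Proposition~\ref{lll} provides a labelling that satisfies (c).

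Now match the edges of $E_\gamma$ with the half terms of shift $\gamma$. By (a) and (b), at most one edge of $E_\gamma$ has an exceptional end, and there is none if $\gamma\in A$. Such an edge is matched with $(\gamma,\id)$; otherwise the matching is arbitrary. From now on, half terms are identified with edges.

\medskip
\noindent\emph{Step 3: the vectors $\varphi_\gamma$.}
For $a\in V_\tau$, let the family $\cF_a$ consist of the edges at $a$, the $h/4$ quadratic terms with shifts in $T_\tau$, and, if $a=o_p$, the $p$th linear term. For $\alpha\ne0$, let the family $\cU_\alpha$ consist of the $w$ edges with sum $\alpha$. Two distinct terms in a common family are called \emph{partners}.

The permutations of two partners commute. Indeed, only a linear term can have a permutation that is not a translation, and every partner of a linear term has the identity permutation. We choose the $\varphi_\gamma$ so that
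\begin{equation}\label{phi}
\varphi_\gamma\cdot(\gamma+\gamma')=1
\end{equation}
whenever a half or linear term of shift $\gamma$ has a partner of shift $\gamma'$. Quadratic terms have the identity permutation, so conditions 1 and 2 of Lemma~\ref{anti} will then hold for all pairs of partners.

Suppose that $\gamma\notin A$. Then $\gamma'\in A\cup\Lambda(\gamma)$, and $\gamma\notin\Lambda(\gamma)$ by (a). By (c), there is a vector $\varphi_\gamma$ orthogonal to $A\cup\Lambda(\gamma)$ with $\varphi_\gamma\cdot\gamma=1$. It satisfies \eqref{phi}.

Suppose that $\gamma\in A$. By (b) and the choice of the $\tau_p$, a half or linear term of shift $\gamma$ lies in $\cF_a$ only if $a\in V_{\tau(\gamma)}$, and it has no linear partner. Thus $\gamma'\in T_{\tau(\gamma)}\cup\Lambda(\gamma)$. Moreover, $\Lambda(\gamma)$ is disjoint from $A$ by (b). It follows from \eqref{tau} and (c) that
\begin{equation}\label{special}
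\text{the vectors }\gamma+\gamma'\ \ \big(\gamma'\in T_{\tau(\gamma)}\cup\Lambda(\gamma)\big)\text{ are linearly independent.}
\end{equation}
So the equations \eqref{phi} have a solution in this case too.

\medskip
\noindent\emph{Step 4: the signs.}
Each quadratic or linear term is given one vector $f\in V$, which it uses in every family containing it. Each edge $e=\{a,b\}$ is given two vectors $f_{e,a}$ and $f_{e,b}$. It uses $f_{e,a}$ in $\cF_a$, $f_{e,b}$ in $\cF_b$, and $f_{e,a}+f_{e,b}$ in $\cU_{a+b}$. We require that
\begin{equation}\label{f}
(f+f')\cdot(\gamma+\gamma')=1
\end{equation}
whenever two distinct terms, of shifts $\gamma$ and $\gamma'$, use $f$ and $f'$ in the same family.

The terms are treated one at a time, in this order: the quadratic terms, the linear terms, the edges with shifts outside $A$, and the edges with shifts in $A$. For each term we solve the equations \eqref{f} that relate it to its earlier partners. For a quadratic term this is possible because the $\delta_i$ are linearly independent, and for a linear term it is possible by \eqref{tau}.

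Let $e=\{a,b\}$ be an edge of shift $\gamma$. As $\Gamma$ is simple, $e$ is the only term common to $\cF_b$ and $\cU_{a+b}$. We claim that the vectors $\gamma+\gamma'$, one for each earlier term of $\cF_b\cup\,\cU_{a+b}$ with $\gamma'$ its shift, are linearly independent.

The edges among these terms are neighbours of $e$. They are therefore pairwise close, and by (a) their shifts are distinct elements of $\Lambda(\gamma)$. If $\gamma\in A$, the claim now follows from \eqref{special}. Let $\gamma\notin A$. Then the earlier edges have shifts outside $A$. The other terms have distinct shifts among the $\delta_i$, because $\gamma_p\notin T_{\tau_p}$. Suppose that some of the vectors $\gamma+\gamma'$ have sum zero. Reduction modulo $A$ and (c) show that none of them comes from an edge, and that their number is even. Their sum is then a sum of distinct $\delta_i$, so it must be the empty sum. This proves the claim.

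The same claim holds with $a$ in place of $b$. We may thus choose $f_{e,a}$ to satisfy the equations from $\cF_a$, and afterwards $f_{e,b}$ to satisfy those from $\cF_b$ and $\cU_{a+b}$. When all terms have been treated, Lemma~\ref{anti} applies to any two members of any family.

\medskip
\noindent\emph{Step 5: the matrix.}
If the edge $e$ is the term $(\gamma,\theta)$ and $a$ is an end of $e$, write $M_{e,a}=M(\gamma,\theta,\varphi_\gamma,f_{e,a})$. In the same way, let $M_p$ be the matrix of the $p$th linear term and $M_\delta$ that of the quadratic term with shift $\delta$. Define
$$W=\sum_{e=\{a,b\}}\tfrac12\big(M_{e,a}\otimes C_a+M_{e,b}\otimes C_b\big)+\sum_{p=1}^{w/2}M_p\otimes C_{o_p}+\sum_{\tau=0}^1\sum_{\delta\in T_\tau}M_\delta\otimes G_\tau .$$
By \eqref{part}, distinct terms occupy disjoint sets of blocks. Each block is of the form $\frac12(\pm C_a\pm C_b)$, $\pm C_{o_p}$ or $\pm G_\tau$, except that the blocks of the empty terms are zero. So $W$ is a $(0,\pm1)$-matrix.

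By \eqref{bent}, $W=\sum_aW_a\otimes C_a$, where for $a\in V_\tau$
$$W_a=\frac12\sum_{e\ni a}M_{e,a}+\sum_{p:\,o_p=a}M_p+\varepsilon_a\sqrt{2/N}\sum_{\delta\in T_\tau}M_\delta .$$
The matrices in this sum are those of the family $\cF_a$, so the mixed products in $W_aW_a^\top$ cancel. The first two sums contribute $2w/4$ if $a$ is not exceptional, and $(2w-4)/4+1$ if it is. In both cases
$$W_aW_a^\top=\Big(\frac w2+\frac{h}{2N}\Big)I.$$
Lemma~\ref{diag} gives
$$WW^\top=\frac{h^2N^2+hN}{2}\,I=(2u^2+u)I.$$

It remains to see that $W$ is balanced. The entrywise product of $M_{e,a}$ and $M_{e,b}$ is $M(\gamma,\theta,\varphi_\gamma,f_{e,a}+f_{e,b})$. Let $U_\alpha$ be the sum of these products over the edges $e\in\cU_\alpha$. By \eqref{half} and \eqref{part},
$$2|W|-J=R\otimes C_0+\sum_{\alpha\ne0}U_\alpha\otimes C_\alpha .$$
Again the mixed products cancel, so $U_\alpha U_\alpha^\top=wI$. By \eqref{R} and Lemma~\ref{diag}, $2|W|-J$ is a Hadamard matrix of order $wN^2=4u^2$, and its row sums are $hN=2u$. Proposition~\ref{menon} completes the proof.
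\end{proof}

\begin{corollary}\label{main}
For every positive integer $m$ there is a $t_0$ such that a
$$BW(4u^2,\ 2u^2+u,\ u^2+u),\qquad u=2^tm,$$
exists for all $t\ge t_0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{seberry}, there is an $s\ge2$ such that $2^sm$ and $2^{s+1}m$ are orders of Hadamard matrices. Theorem~\ref{plus} for these two orders covers the two parities of $t$.
\end{proof}

\begin{example}
The Hadamard matrices of orders $12$ and $24$ give a
$$BW(36\cdot4^t,\ 18\cdot4^t+3\cdot2^t,\ 9\cdot4^t+3\cdot2^t)$$
for every large $t$.
\end{example}

Mann \cite{Mann} proved that a symmetric design with $v=2^e$ and $1<k<v-1$ is a Menon design, so that $e$ is even. Together with the case $m=1$ of Corollary~\ref{main}, this decides the following question for all but finitely many powers of $2$.

\begin{corollary}
For all sufficiently large $e$, there is a balanced weighing matrix of order $2^e$ and of some weight $k$ with $1<k<2^e-1$ if and only if $e$ is even.
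\end{corollary}

\begin{remark}
In Step 2 one may take $L=O(h^4)$, so the proof works for odd $n\ge ch^4$, where $c$ is an absolute constant. No attempt has been made to lower this bound, and the theorem does not yield matrices of small order.
\end{remark}

\section{Balanced weighing matrices of weight $2u^2-u$}\label{secminus}

The proof of Theorem~\ref{plus} writes the weight as a sum of two parts, $2u^2$ and $u$, and it does not apply to the difference. In this section the factorization $u(2u-1)$ is used instead, with the factor $2u-1$ supplied by a conference matrix.

The bilinear forms below come from the Kerdock code \cite{Ker}. The property of their radicals that we need says that they define an orthogonal dual hyperoval. This is known from the work of Dempwolff and Kantor \cite{DK}, and a direct proof is included. The blocks are closely related to the mutually quasi-unbiased weighing matrices of Nozaki and Suda \cite{NS}.

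\begin{theorem}\label{minus}
If $u=4^j$ with $j\ge1$, then there is a skew-symmetric
$$BW(4u^2,\ 2u^2-u,\ u^2-u).$$
\end{theorem}
\begin{proof}
Let $V$ be the field of order $N=2u$, with $a\cdot z=\Tr(az)$, where $\Tr$ is the trace onto $\F_2$. The degree of $V$ is odd, so $\Tr(1)=1$. For $x\in V$, the bilinear form
$$B_x(a,b)=\Tr(x^2ab)+\Tr(xa)\Tr(xb)$$
is alternating. Choose a quadratic form $q_x\colon V\to\F_2$ with $q_x(a+b)=q_x(a)+q_x(b)+B_x(a,b)$.

Let $x\ne y$ and put $\zeta=x/(x+y)$. An element $a$ lies in the radical of $B_x+B_y$ exactly when $(x+y)^2a=x\Tr(xa)+y\Tr(ya)$. It is then of the form $a=(sx+s'y)/(x+y)^2$ with $s,s'\in\F_2$. For such an element,
$$\Tr(xa)=s\Tr(\zeta),\qquad \Tr(ya)=s'(\Tr(\zeta)+1),$$
because $\Tr(\zeta^2+\zeta)=0$. The radical is therefore $\{0,\rho(x,y)\}$, where
$$\rho(x,y)=\begin{cases}x/(x+y)^2&\text{if }\Tr(\zeta)=1,\\ y/(x+y)^2&\text{if }\Tr(\zeta)=0.\end{cases}$$
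In either case $\rho(x,y)\ne0$, and hence $\rho(x,y)=\rho(y,x)$.

For fixed $x$, the map $y\mapsto\rho(x,y)$ is a bijection from $V\setminus\{x\}$ to $V\setminus\{0\}$. For $x=0$ it is $y\mapsto1/y$. For $x\ne0$, the element $\zeta$ runs through $V\setminus\{0\}$, and $x\rho(x,y)$ equals $\zeta^2$ or $\zeta^2+\zeta$ according as $\Tr(\zeta)$ is $1$ or $0$. Squaring permutes the elements of trace $1$. The additive map $\zeta\mapsto\zeta^2+\zeta$ permutes the elements of trace $0$, since its kernel is $\{0,1\}$ and $\Tr(1)=1$.

Let $S=[s_{xy}]$ be a skew-symmetric conference matrix indexed by $V$. Such a matrix exists because $N$ is a power of $2$, see \cite{Seb}. Let $D_a$ be the diagonal matrix with entries $(-1)^{q_x(a)}$, $x\in V$, and set
$$W=\frac1{\sqrt{2N}}\sum_{a\in V}D_aSD_a\otimes C_a .$$
This matrix is skew-symmetric, and $WW^\top=\frac12N(N-1)I=(2u^2-u)I$ by Lemma~\ref{diag}.

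The diagonal blocks of $W$ are zero. For $x\ne y$, write $q=q_x+q_y$ and $\rho=\rho(x,y)$. The $(z,z')$-entry of block $(x,y)$ is $s_{xy}\Phi(z+z')/\sqrt{2N}$, where $\Phi(z)=\sum_a(-1)^{q(a)+a\cdot z}$. Now
$$\Phi(z)^2=\sum_{b\in V}(-1)^{q(b)+b\cdot z}\sum_{a\in V}(-1)^{B_x(a,b)+B_y(a,b)}=N\big(1+(-1)^{q(\rho)+\rho\cdot z}\big).$$
Thus $W$ has entries $0,\pm1$, and block $(x,y)$ of $2|W|-J$ is $(-1)^{q(\rho)}C_\rho$. By the properties of $\rho$ established above,
$$2|W|-J=\sum_{a\in V}U_a\otimes C_a,$$
where every $U_a$ is a signed permutation matrix and $U_0=-I$. By Lemma~\ref{diag}, this is a Hadamard matrix of order $4u^2$, and its row sums are $-N=-2u$. The result follows from Proposition~\ref{menon}.
\end{proof}

\begin{example}
Let $u=4$ and $V=\F_2(\omega)$, where $\omega^3=\omega+1$. Then $\rho(0,y)=y^{-1}$, and $\rho(x,y)=x^{-1}\rho(1,y/x)$ for $x\ne0$, where
$$\begin{array}{c|ccccccc}
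y&0&\omega&\omega^2&\omega^3&\omega^4&\omega^5&\omega^6\\\hline
\rho(1,y)&1&\omega^2&\omega^4&\omega^5&\omega&\omega^6&\omega^3
\end{array}$$
A skew-symmetric conference matrix of order $8$ gives a $BW(64,28,12)$. The next two members of the family are a $BW(1024,496,240)$ and a $BW(16384,8128,4032)$.
\end{example}

\begin{remark}
The matrix $|W|$ of Theorem~\ref{minus} is symmetric with zero diagonal. Hence $W$ is a skew-symmetric orthogonal signing of a strongly regular graph with parameters $(4u^2,2u^2-u,u^2-u,u^2-u)$. Other signings of strongly regular graphs are studied in \cite{KPS3,EOS}.
\end{remark}

\section{Association schemes}

It is shown in \cite[Section 6]{KPS} that a $BW(v,k,\lambda)$ with $k<v$ is equivalent to a symmetric association scheme with five classes on $4v$ points and a prescribed eigenmatrix. For Menon parameters, the quantity $\sqrt{k(v-k)/(v-1)}$ in that eigenmatrix equals $u$. Corollary~\ref{main} and Theorem~\ref{minus} therefore have the following consequence.

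\begin{corollary}
Let $v=4u^2$. Suppose either that $k=2u^2+u$ and $u=2^tm$ with $t$ sufficiently large in terms of $m$, or that $k=2u^2-u$ and $u=4^j$ with $j\ge1$. Then there is a symmetric association scheme on $16u^2$ points with first eigenmatrix
$$P=\begin{bmatrix}
1&1&2(v-1)&k&k&2(v-k)\\
1&1&2(v-1)&-k&-k&-2(v-k)\\
1&1&-2&u&u&-2u\\
1&1&-2&-u&-u&2u\\
1&-1&0&\sqrt k&-\sqrt k&0\\
1&-1&0&-\sqrt k&\sqrt k&0
\end{bmatrix}.$$
\end{corollary}

\begin{remark}
Three questions are left open. The first is whether Corollary~\ref{main} also holds for the weight $2u^2-u$. The second is whether $t_0$ can be taken independent of $m$. The third is whether there are similar results for balanced generalized weighing matrices over groups larger than $\{1,-1\}$. Lemma~\ref{anti} cancels entries in pairs, and a larger group would need more than this.
\end{remark}

\end{document}
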